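\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{EDthm}{Ebels-Duggan's Classification Theorem}
\newtheorem*{informal}{Main Theorem (Informal)}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\Dinf}{\mathbb{D}_\infty}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\slice}[1]{[#1]_{\boxminus}}

\title{A Complete Classification of Logical Equivalence Relations on Concepts, without Cardinality Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
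Fine and Ebels-Duggan showed that, when cardinalities are well-behaved, a permutation invariant equivalence relation on a bicardinal slice of concepts is trivial or refines one of two standard relations. This paper replaces that bound by an exact classification, removes every cardinality assumption, and lifts the restriction to a single slice. In any Henkin model of second-order logic, the invariant equivalence relations on a slice correspond one-to-one to pairs consisting of an ideal of small concepts and a subgroup of an associated group, whose structure we determine. The finitely generated subgroups that occur are exactly the subgroups of finite powers of the infinite dihedral group. For well-behaved cardinalities the classification reduces to a short list of all possible equivalence classes, which answers a question of Ebels-Duggan.
\end{abstract}

\section{Introduction}\label{sec:intro}

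Each equivalence relation $E$ on concepts gives rise to an \emph{abstraction principle} $A_E[\partial]$, in which the operator $\partial$ assigns objects to concepts:
\[
(\forall X,Y)(\partial X=\partial Y\leftrightarrow E(X,Y)).
\]
Neo-logicists hold that some of these principles, Hume's Principle above all, have a standing close to that of logic.\footnote{See \cite{Wright} and \cite{HaleWright}.} A principle can have that standing only if $E$ is itself logical, and this is generally agreed to require that $E$ be invariant under permutations of the objects. To survey the candidates, then, one needs to know which equivalence relations on concepts are permutation invariant.

The first answer was given by Fine \cite[Theorem~4, p.~142]{Fine}, for infinite concepts in standard models. Ebels-Duggan \cite{ED} extended it to all concepts in Henkin models with well-behaved cardinalities. He showed that among concepts of a given size and co-size, a logical equivalence relation is trivial, separative, or complementative. To our knowledge this is the strongest classification available. It has three limitations. It bounds the non-trivial relations from above without saying what they are. It does not say how concepts of different sizes or co-sizes can be related. And it assumes four choice-like principles, none of them a theorem of second-order logic. The last point matters to the neo-logicist, who can hardly take such principles for granted. Ebels-Duggan later eliminated choice from the proof that the Nuisance Principle is incompatible with a Dedekind infinite universe \cite{ED21}, but we know of no version of the classification that does without it.

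This paper removes all three limitations. We describe every permutation invariant equivalence relation on the concepts of an arbitrary model of second-order logic. The earlier theorem follows in a few lines, and we show that, as stated, it is false without cardinality assumptions.

Several of our tools are borrowed. The basic observation, that a permutation fixing one member of an equivalence class preserves the class, also drives the proof in \cite{ED}. The choiceless cardinal arithmetic is due to Lindenbaum and Tarski \cite{Tarski}, and we follow the treatment of Doyle and Qiu \cite{DQ}. In group-theoretic terms, part of our problem is to find the subgroups of a symmetric group that contain the stabilizer of a subset. Under the axiom of choice, stabilizers and almost stabilizers of subsets and partitions are classical objects \cite{Ball,Richman}, and the integer-valued index that we generalize below is well known; see for instance \cite{Cornulier}. Locating each intermediate subgroup between a standard subgroup and its normalizer is a method associated with Borevich's school; see \cite{BG} for symmetric groups. Normal subgroups of symmetric groups have been studied without full choice in \cite{BF}.

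Section~\ref{sec:left} recalls the earlier theorem, gives examples of what it leaves undescribed, and states our result informally. Sections~\ref{sec:background} and~\ref{sec:exchanges} fix the background logic and prove the one lemma on permutations that we need. Section~\ref{sec:main} states and proves the classification. Section~\ref{sec:well} specializes it to well-behaved cardinalities, and Section~\ref{sec:ill} shows by examples that its complications are unavoidable in general. Section~\ref{sec:bad} gives an application to bad company. The proofs of the arithmetical facts are left to an appendix.

\section{What is left to classify?}\label{sec:left}

We write $M$ for the universal concept, $Y\sd Z$ for symmetric difference, and $\preceq$ and $\approx$ for the existence of an injection and of a bijection. Concepts $Y,Z$ are \emph{bicardinally equivalent}, $Y\boxminus Z$, if $Y\approx Z$ and $M-Y\approx M-Z$. We call the class $\slice{X}$ the \emph{slice} of $X$. As in \cite{ED}, $|A|\trianglelefteq|B|$ means that $A\preceq n\times B$ for some natural number $n$ of the metatheory, and $|A|\vartriangleleft|B|$ means that $|A|\trianglelefteq|B|$ but not conversely. The cardinality assumptions of \cite{ED} are these:
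\begin{description}
\item[{\tt CC}] Any two concepts are comparable under $\preceq$.
\item[{\tt ISM}, {\tt IPM}] The disjoint union, respectively the product, of two Dedekind infinite concepts has the size of the larger.
\item[{\tt CWF}] If a formula (with parameters) holds of some concept, then it holds of one that injects into every concept of which it holds.
\end{description}

\begin{EDthm}[{\cite[Theorem~7]{ED}}]
Assume {\tt CC}, {\tt ISM}, {\tt IPM} and {\tt CWF}, and let $E$ be an equivalence relation definable without non-logical vocabulary. On each slice $\slice{X}$, the relation $E$ is
\begin{enumerate}
\item \emph{trivial}: any two members of the slice are equivalent; or
\item \emph{separative}: $E(Y,Z)$ implies $|Y\sd Z|\vartriangleleft|X|$; or
\item \emph{complementative}: $E(Y,Z)$ implies $|Y\sd Z|\vartriangleleft|X|$ or $|M-(Y\sd Z)|\vartriangleleft|X|$.
\end{enumerate}
If $X$ is Dedekind finite, then $[X]_E\cap\slice{X}$ is $\slice{X}$, $\{X\}$, or $\{X,M-X\}$.
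\end{EDthm}

One might guess that an exact classification would only adjust the threshold, putting some smaller cardinality in place of $|X|$. Three examples show that more is involved.

First, take a countable universe, and among its infinite, co-infinite concepts relate $Y$ to $Z$ when $Y\sd Z$ is finite and $|Y-Z|\equiv|Z-Y|\pmod 3$. This relation is separative, but whether it holds is not determined by $Y\sd Z$, let alone by the size of $Y\sd Z$. It counts what is gained against what is lost.

Second, enlarge that relation by also relating $Y$ to $Z$ when $M-(Y\sd Z)$ is finite and $|Y\cap Z|-|M-(Y\cup Z)|\equiv1\pmod 3$. This is again an equivalence relation. It relates each concept to some near-complements, and never to its complement.

Third, suppose that comparability fails, and that $M$ is the disjoint union of two infinite concepts such that only finite concepts inject into both. Every permutation then preserves each part up to finitely many objects. So a logical relation can allow complementation on one part while the other is left alone.

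Our theorem says that these examples display everything that can happen.

\begin{informal}
Let $E$ be a permutation invariant equivalence relation in any model of second-order logic. Each class of $E$ carries a notion of smallness with two properties. Permuting a small collection of objects never takes a concept out of the class. And if $D$ is the symmetric difference of two members of the class, then only small concepts fit into both $D$ and its complement. The possibilities between these bounds are described exactly by the subgroups of a group generated by changes in the count of gains against losses, and by partial complementations.
\end{informal}

\section{The language $L_0$, comprehension, and cardinal arithmetic}\label{sec:background}

The language $L_0$ is that of second-order logic with no non-logical symbols. A \emph{structure} is a Henkin model $\mathcal M=(M,S_1[M],S_2[M],\dots)$, with $S_i[M]\subseteq P(M^i)$, satisfying full comprehension, with parameters, in every arity. \emph{No choice or cardinality principle is assumed of $\mathcal M$ unless we say so.} We suppose that $M$ has at least two elements, since otherwise every relation is invariant.

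A \emph{concept} is a member of $S_1[M]$, and a \emph{set} is a member of any $S_i[M]$, regarded as a set of tuples. Using two objects as tags, we code disjoint unions $A\sqcup B$ and multiples $n\times A$ as sets. Injections, bijections and permutations of sets are always those of $\mathcal M$. Collections of concepts, and groups, belong to the metatheory, which is {\tt ZFC}. A concept is \emph{finite} if in $\mathcal M$ it has a well-ordering whose converse is also a well-ordering. Comprehension gives induction over the finite concepts for definable properties. The phrase ``finitely many concepts'' is always meant in the sense of the metatheory.

Let $G$ be the group of permutations of $M$ that belong to $\mathcal M$. The slices are the orbits of $G$ on concepts. An equivalence relation $E$, on all concepts or on a slice, is \emph{invariant} if $E(Y,Z)\Leftrightarrow E(\pi Y,\pi Z)$ for all $\pi\in G$. Every member of $G$ is an automorphism of $\mathcal M$, so every equivalence relation $L_0$-definable without parameters is invariant. Our classification covers all invariant relations, definable or not.

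The Schr\"oder--Bernstein theorem holds in every structure \cite[Theorem~5.2]{Shapiro}. Say that $A$ \emph{absorbs} $U$, and write $U\ll A$, if $A\sqcup U\approx A$. If some set is Dedekind infinite, we fix a simply infinite system $\omega$ in $\mathcal M$ and write $\omega U$ for $\omega\times U$. Otherwise only empty sets are absorbed, and we put $\omega\emptyset=\emptyset$.

\begin{prop}\label{p:arith}
The following hold for the sets of any structure.
\begin{enumerate}
\item[(a)] If $U\ll A$, then $U\ll\omega U\preceq A$.
\item[(b)] If $U'\preceq U\ll A\preceq A'$, then $U'\ll A'$. If $U,V\ll A$, then $U\sqcup V\ll A$.
\item[(c)] If $U\ll A\sqcup B$, then $U$ can be partitioned into $U_1\ll A$ and $U_2\ll B$.
\item[(d)] If $A\sqcup B\approx A\sqcup C$, then there are $B_0\subseteq B$ and $C_0\subseteq C$ such that $B_0\approx C_0$ and $A$ absorbs both $B-B_0$ and $C-C_0$.
\item[(e)] Suppose some set is Dedekind infinite. If $n\geq1$ and $n\times A\approx n\times B$, then $A\approx B$.
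\end{enumerate}
\end{prop}

These are classical theorems of set theory without choice \cite{Tarski,DQ}. The appendix gives proofs that use only comprehension.

\section{Bicardinal equivalence and exchanges}\label{sec:exchanges}

The \emph{support} of a permutation is the concept of the objects it moves. If $f:P\to Q$ is a bijection between disjoint concepts, the \emph{exchange} $\iota(f)$ of $P$ with $Q$ is the permutation that acts as $f$ on $P$, as $f^{-1}$ on $Q$, and trivially elsewhere. It is an exchange \emph{across} $Y$ if one of $P,Q$ is included in $Y$ and the other in $M-Y$.

Without choice we have little control over an arbitrary permutation. But its effect on a single concept can always be reproduced by three exchanges.

\begin{lem}\label{l:three}
Suppose $Y\boxminus Z$. There are concepts $Y=Y_0,Y_1,Y_2,Y_3=Z$ and exchanges $\sigma_i$ across $Y_{i-1}$, with $\sigma_iY_{i-1}=Y_i$, such that:
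\begin{enumerate}
\item[(a)] $\sigma_1$ is supported in $Y\sd Z$, and $Y_1\sd Z$ is absorbed by both $Y$ and $M-Y$;
\item[(b)] if a set $S$ with $(Y-Z)\sqcup S\approx(Z-Y)\sqcup S$ is given in advance, then all the concepts exchanged inject into $(Y\sd Z)\sqcup S$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $Y'\boxminus Z$ and $A\sqcup(Y'-Z)\approx A\sqcup(Z-Y')$. By Proposition~\ref{p:arith}(d), we can exchange part of $Y'-Z$ with part of $Z-Y'$ so that what remains of the symmetric difference is absorbed by $A$. This operation keeps $Y'$ in its slice, shrinks $Y'\sd Z$, and enlarges $Y'\cap Z$ and $M-(Y'\cup Z)$.

Starting from $Y'=Y$, perform the operation with $A=S$ if $S$ is given. Then perform it with $A=Y'\cap Z$, and then with $A=M-(Y'\cup Z)$, each time for the current $Y'$. The last two applications are permitted because $Y'\boxminus Z$. The exchanges used have disjoint supports, so they combine into one exchange $\sigma_1$ across $Y$, supported in $Y\sd Z$. Put $Y_1=\sigma_1Y$ and $U=Y_1\sd Z$. By Proposition~\ref{p:arith}(b), $U$ is absorbed by $Y_1\cap Z$, by $M-(Y_1\cup Z)$, and by $S$ if given. Since $Y_1\boxminus Y$, this proves (a).

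By Proposition~\ref{p:arith}(a) there are copies $P\subseteq Y_1\cap Z$ and $Q\subseteq M-(Y_1\cup Z)$ of $\omega U$, and
\[
P\cup(Y_1-Z)\;\approx\;Q\;\approx\;P\cup(Z-Y_1).
\]
Let $\sigma_2$ exchange the first of these concepts with the second, so that $Y_2=((Y_1\cap Z)-P)\cup Q$. Let $\sigma_3$ exchange the second with the third, so that $Y_3=Z$. If $S$ is given then $\omega U\preceq S$, which proves (b).
\end{proof}

\begin{cor}\label{c:three}
If $\pi\in G$ is supported in $W$, and $Y$ is any concept, then $\pi Y=\sigma_3\sigma_2\sigma_1Y$, where each $\sigma_i$ exchanges concepts that inject into both $W\cap Y$ and $W-Y$.
\end{cor}

\begin{proof}
Carry out the proof of Lemma~\ref{l:three} with $W$ in place of $M$, for the concepts $W\cap Y$ and $W\cap\pi Y$. Each $Y_i$ is then equinumerous with $W\cap Y$, and each $W-Y_i$ with $W-Y$.
\end{proof}

\section{The classification of invariant equivalence relations}\label{sec:main}

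We first state our results. Theorem~\ref{t:sandwich} is an intermediate step, which traps each equivalence class between two bounds. Theorem~\ref{t:main} is the classification, and Theorem~\ref{t:group} describes the group that appears in it. Throughout, $\mathcal M$ is an arbitrary structure.

\begin{defn}
An \emph{ideal} is a collection $I$ of concepts that contains $\emptyset$, is closed under binary unions, and contains every concept that injects into one of its members. The collection of all concepts counts as an ideal. We write $Y=_IZ$ for $Y\sd Z\in I$, and $G_I$ for the normal subgroup of $G$ consisting of the permutations with support in $I$.

A concept $D$ is \emph{$I$-central} if every concept that injects into both $D$ and $M-D$ belongs to $I$. We put
\[
[X]_I=\{\pi X\mid\pi\in G_I\},\qquad [X]^I=\{Y\mid X\sd Y\text{ is $I$-central}\}.
\]
\end{defn}

\begin{rmk}\label{r:central}
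A concept $D$ is $I$-central if and only if $\pi D=_ID$ for all $\pi\in G$. In one direction, each of $\pi D-D$ and $D-\pi D$ lies on one side of $D$ and is carried to the other side by $\pi^{-1}$. In the other, if $P\subseteq D$ and $Q\subseteq M-D$ are equinumerous, exchanging them alters $D$ by $P\cup Q$.

Hence the $I$-central concepts form a Boolean algebra that includes $I$. It follows that the collections $[X]_I$ and $[X]^I$ are the classes of two invariant equivalence relations, and that $[X]_I\subseteq[X]^I$.
\end{rmk}

\begin{defn}
Let $E$ be an invariant equivalence relation. The \emph{level} of $E$ at $X$ is the collection of all concepts $S$ such that $E(X,\sigma X)$ whenever $\sigma$ exchanges concepts that inject into $S$.
\end{defn}

\begin{thm}\label{t:sandwich}
The level $I$ of an invariant equivalence relation $E$ at $X$ is an ideal, and for every $Y\in[X]_E$,
\[
[Y]_I\subseteq[X]_E\subseteq[Y]^I.
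\]
\end{thm}

If $E$ is $L_0$-definable, its level is definable from $X$. By completeness, Theorem~\ref{t:sandwich} is therefore a theorem schema of pure second-order logic.

To describe what lies between the bounds, consider the stabilizers of the classes $[X]_I$ and $[X]^I$:
\[
H_I(X)=\{\pi\in G\mid\pi X\in[X]_I\},\qquad N_I(X)=\{\pi\in G\mid\pi X\in[X]^I\}.
\]
Lemma~\ref{l:free} will show that the first is a normal subgroup of the second.

\begin{defn}
Put $\Gamma_I(X)=N_I(X)/H_I(X)$. For a subgroup $\Lambda\leq\Gamma_I(X)$, let $\tilde\Lambda$ be its preimage in $N_I(X)$, and let $\Lambda Y=\{\pi Y\mid\pi\in\tilde\Lambda\}$. Since $\tilde\Lambda$ contains every permutation that fixes $X$, the condition
\[
E_{I,\Lambda}(\pi X,\rho X)\Leftrightarrow\pi^{-1}\rho\in\tilde\Lambda
\]
defines an invariant equivalence relation on $\slice{X}$.

Call $P$ \emph{spare} for $X$ if there are three pairwise disjoint concepts equinumerous with $P$, one included in $X$ and another in $M-X$. Let $T_X$ be the ideal of unions of finitely many spare concepts.
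\end{defn}

\begin{thm}[Formal Main Theorem]\label{t:main}
Let $X$ be a concept of any structure.
\begin{enumerate}
\item The map $(I,\Lambda)\mapsto E_{I,\Lambda}$ is a bijection from the pairs consisting of an ideal $I\subseteq T_X$ and a subgroup $\Lambda\leq\Gamma_I(X)$ onto the invariant equivalence relations on $\slice{X}$.
\item A collection $c$ is the class of $X$ under some invariant equivalence relation on all concepts if and only if
\begin{equation}\label{e:class}
c=\bigcup_{Y\in\mathcal Y}\Lambda Y
\end{equation}
for some ideal $I$, some $\Lambda\leq\Gamma_I(X)$, and some $\mathcal Y\subseteq[X]^I$ that contains $X$ and has at most one member in each slice.
\end{enumerate}
The invariant equivalence relations on all concepts are exactly those obtained as follows. Partition the slices into families. For each family choose a collection $c$ of the form \eqref{e:class}, for some $X$, that meets just the slices of that family. Take as classes the translates $\pi c$, for $\pi\in G$.
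\end{thm}

The group $\Gamma_I(X)$ is built from two abelian groups, both defined in terms of cardinalities.

\begin{defn}\label{d:KC}
Fix $I$ and $X$. A set is \emph{$I$-small} if it is equinumerous with a disjoint union of finitely many members of $I$. Let $K_I$ be the group of formal differences $[U]-[V]$ of $I$-small sets, under disjoint union, where $[U]-[V]=[U']-[V']$ just if $U\sqcup V'\sqcup S\approx U'\sqcup V\sqcup S$ for some $I$-small $S$. When $Y=_IZ$, the \emph{index} of the pair is
\[
\ind(Y,Z)=[Z-Y]-[Y-Z]\in K_I.
\]
For a concept $D$, let $K(D)$ be the subgroup of $K_I$ generated by the $[U]$ such that $U\in I$ is absorbed by both $D\cap X$ and $D-X$. Put $K=K(M)$.

Say that $D$ is \emph{bisected} if $D\cap X\approx D-X$. Let $C$ be the collection of classes, modulo $=_I$, of bisected $I$-central concepts.
\end{defn}

For an abelian group $A$, write $\Dih(A)$ for the semidirect product of $A$ with a group of order two acting by negation. The infinite dihedral group is $\Dinf=\Dih(\mathbb Z)$.

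\begin{thm}\label{t:group}
Let $I$ be any ideal, $X$ any concept, and $\Gamma=\Gamma_I(X)$.
\begin{enumerate}
\item The collection $C$ is a group under $\sd$, and $\pi\mapsto X\sd\pi X$ induces a homomorphism $\delta$ from $\Gamma$ onto $C$. The map $\pi\mapsto\ind(X,\pi X)$ induces an isomorphism from the kernel of $\delta$ onto $K$, and $K$ is torsion-free.
\item Let $D_1,\dots,D_r\notin I$ be pairwise disjoint, bisected and $I$-central, and let $D_0$ be the rest of $M$. The preimage under $\delta$ of the subgroup generated by $D_1,\dots,D_r$ is isomorphic to
\[
K(D_0)\times\Dih(K(D_1))\times\dots\times\Dih(K(D_r)).
\]
Any finitely many elements of $\Gamma$ lie in a subgroup of this form.
\item Every finitely generated subgroup of $\Gamma$ embeds in $\Dinf^n$ for some $n$.
\end{enumerate}
\end{thm}

\subsection{The intermediate Theorem~\ref{t:sandwich}}

\begin{proof}[Proof of Theorem~\ref{t:sandwich}]
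Let $c=[X]_E$, and let $H$ be the group of all $\pi\in G$ with $\pi c=c$. By invariance,
\begin{equation}\label{e:H}
\pi\in H\Leftrightarrow\pi Y\in c\qquad\text{for every }Y\in c.
\end{equation}
So $S\in I$ just if $H$ contains every exchange $\iota(f)$ for which the domain of $f$ injects into $S$. If the domain of $f$ is partitioned into finitely many pieces, then $\iota(f)$ is the product of the exchanges induced by the pieces. Hence $I$ is closed under binary unions, and so it is an ideal.

Let $Y\in c$ and $\pi\in G_I$. Apply Corollary~\ref{c:three} with $W$ the support of $\pi$. The three exchanges it provides belong to $H$, so $\pi Y\in c$. This is the first inclusion.

For the second, let $Y,Z\in c$. Arrange the four cells of their Venn diagram in a cycle:
\[
Y\cap Z,\qquad Y-Z,\qquad M-(Y\cup Z),\qquad Z-Y.
\]
The union of two adjacent cells is one of $Y$, $M-Z$, $M-Y$, $Z$. A permutation supported in such a union fixes $Y$ or fixes $Z$, and so belongs to $H$ by \eqref{e:H}.

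Suppose $S$ injects into both $Y\sd Z$ and its complement. We must show that $S\in I$. After partitioning $S$ into four pieces, we may assume that it injects into a single cell $U\subseteq Y\sd Z$ and a single cell $V\subseteq M-(Y\sd Z)$. Let $f:P\to Q$ be a bijection between disjoint concepts, with $P\preceq S$. We show that $\iota(f)\in H$. After partitioning $P$, we may assume that each of $P$ and $Q$ lies in a single cell.

If these cells are equal or adjacent, we are done. If they are opposite, then one of $U,V$ is adjacent to both. Let $g$ be a bijection from $P$ onto a part of that cell. Then
\[
\iota(f)=\iota(g)\,\iota(f\circ g^{-1})\,\iota(g),
\]
and each factor is supported in two adjacent cells. So $\iota(f)\in H$.
\end{proof}

\subsection{The Classification Theorem~\ref{t:main}}

\begin{lem}\label{l:free}
If $Y\in[X]^I$, then $H_I(Y)=H_I(X)$. Consequently $H_I(X)$ is normal in $N_I(X)$, and $\Gamma_I(X)$ acts freely on the classes $[Y]_I$ included in $[X]^I$. Two such classes are in the same orbit just if they lie in the same slice.
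\end{lem}

\begin{proof}
The group $H_I(X)$ is generated by $G_I$ and the permutations fixing $X$. Each of the latter is a product of one supported in $X$ and one supported in $M-X$. Clearly $G_I\subseteq H_I(Y)$. So let $\pi$ be supported in $W$, where $W$ is $X$ or $M-X$. One of $W\cap Y$ and $W-Y$ is included in $X\sd Y$, and the other is disjoint from it. Since $X\sd Y$ is $I$-central, the exchanges that Corollary~\ref{c:three} provides for $\pi$ and $Y$ belong to $G_I$. Thus $\pi\in H_I(Y)$. This proves $H_I(X)\subseteq H_I(Y)$, and equality follows by symmetry.

So in the action of $N_I(X)$ on the classes $[Y]_I\subseteq[X]^I$, every stabilizer equals $H_I(X)$. This gives normality and freeness. Finally, if both $Y$ and $\pi Y$ lie in $[X]^I$, then $\pi\in N_I(X)$ by invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Let $E$ be an invariant equivalence relation on $\slice{X}$. It is determined by the group $H=\{\pi\mid E(X,\pi X)\}$. For a given ideal $I$, it equals $E_{I,\Lambda}$ for some $\Lambda$ just if
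\begin{equation}\label{e:between}
H_I(X)\leq H\leq N_I(X),
\end{equation}
and then $\Lambda=H/H_I(X)$. We show that exactly one ideal $I\subseteq T_X$ satisfies \eqref{e:between}.

For existence, we first claim that $X\sd Z$ is $T_X$-central whenever $Z\boxminus X$. As before, it suffices to consider an $S$ that injects into a cell $U\subseteq X\sd Z$ and a cell $V\subseteq M-(X\sd Z)$. These cells are adjacent, so $2\times S$ injects into $X$ or into $M-X$. Also $U$ injects into both $X$ and $M-X$, because $X-Z\subseteq M-Z\approx M-X$ and $Z-X\subseteq Z\approx X$. So $S$ is spare, which proves the claim.

Now extend $E$ by the identity relation on the other slices, let $I^*$ be its level at $X$, and put $I=I^*\cap T_X$. By Theorem~\ref{t:sandwich}, $[X]_I\subseteq[X]_E$. If $E(X,Z)$, then $X\sd Z$ is $I^*$-central by that theorem and $T_X$-central by the claim, so it is $I$-central. Thus \eqref{e:between} holds.

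For uniqueness, let $I,I'\subseteq T_X$ both satisfy \eqref{e:between}. Let $P\in I$ be spare, with disjoint copies $P_1\subseteq X$, $P_2\subseteq M-X$ and $P_3$. An exchange of $P_1$ with $P_2$ lies in $G_I\leq H\leq N_{I'}(X)$, so $P_1\cup P_2$ is $I'$-central. But $P$ injects into this concept and, by way of $P_3$, into its complement. So $P\in I'$. Every member of $I$ is a union of finitely many such $P$, so $I\subseteq I'$. By symmetry $I=I'$.

(2) Suppose $c=[X]_E$. Let $I$ be the level of $E$ at $X$, and $H$ the stabilizer of $c$. By Theorem~\ref{t:sandwich}, $c\subseteq[X]^I$ and \eqref{e:between} holds. Put $\Lambda=H/H_I(X)$. Form $\mathcal Y$ by choosing one member of $c$ from each slice that $c$ meets, with $X$ among the choices. Then \eqref{e:H} gives \eqref{e:class}.

Conversely, let $c$ have the form \eqref{e:class}, and suppose that $\pi c$ meets $c$. Then $\pi\lambda Y=\lambda'Y'$ for some $\lambda,\lambda'\in\tilde\Lambda$ and $Y,Y'\in\mathcal Y$. As $Y\boxminus Y'$, we have $Y=Y'$. So $(\lambda')^{-1}\pi\lambda$ fixes $Y$, and by Lemma~\ref{l:free} it belongs to $H_I(X)\leq\tilde\Lambda$. Hence $\pi\in\tilde\Lambda$ and $\pi c=c$. The translates of $c$ therefore partition the union of the slices that $c$ meets. Making every other concept equivalent only to itself gives the required relation.

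This also shows that the final construction in the theorem always yields an invariant equivalence relation. To see that it yields every such $E$, note that two classes of $E$ that meet a common slice are translates of each other, and so meet the same slices. Thus the classes of $E$ partition the slices into families, and one class from each family determines the others.
\end{proof}

\begin{rmk}
In the proof of (2), the level $I$ and the group $\Lambda$ depend only on the restriction of $E$ to $\slice{X}$. Once that restriction is fixed, the possible classes of $X$ are therefore listed without repetition by independent choices. Each other slice meeting $[X]^I$ contributes either nothing or one of exactly $[\Gamma_I(X):\Lambda]$ collections $\Lambda Y$.
\end{rmk}

\subsection{The index and the group $\Gamma_I(X)$}

If $W\in I$ includes $Y\sd Z$, then $\ind(Y,Z)=[Z\cap W]-[Y\cap W]$. So for concepts equal modulo $I$, and $\pi\in G$,
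\begin{equation}\label{e:ind}
\begin{gathered}
\ind(Y,Z)+\ind(Z,Z')=\ind(Y,Z'),\qquad \ind(\pi Y,\pi Z)=\ind(Y,Z),\\
\ind(Y\sd D,Z\sd D)=-\ind(Y,Z)\quad\text{if }Y\sd Z\subseteq D.
\end{gathered}
\end{equation}

\begin{lem}\label{l:index}
$Z\in[Y]_I$ if and only if $Y\boxminus Z$, $Y=_IZ$, and $\ind(Y,Z)=0$.
\end{lem}

\begin{proof}
If $Z=\pi Y$ and $\pi$ has support $W\in I$, then $Y\sd Z\subseteq W$ and $Y\cap W\approx Z\cap W$. Conversely, if the index vanishes, then $(Y-Z)\sqcup S\approx(Z-Y)\sqcup S$ for some $I$-small $S$. A concept that injects into an $I$-small set belongs to $I$. So the exchanges of Lemma~\ref{l:three}(b) belong to $G_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}]
(1) For $\pi,\rho\in N_I(X)$, Remark~\ref{r:central} gives
\[
X\sd\pi\rho X=(X\sd\pi X)\sd\pi(X\sd\rho X)=_I(X\sd\pi X)\sd(X\sd\rho X).
\]
So $\delta$ is a homomorphism into the $I$-central concepts modulo $I$; it is well defined on $\Gamma$ because $\pi X=_IX$ for $\pi\in H_I(X)$. If $D$ is bisected and central, an exchange of $D\cap X$ with $D-X$ takes $X$ to $X\sd D$. So the image of $\delta$ includes $C$. Conversely, suppose $D=X\sd\pi X$ is central, and put $P=X\cap D\cap\pi^{-1}D$. Then $\pi P=(D-X)\cap\pi D$. Hence $P\cup\pi P$ is bisected and equals $D$ modulo $I$. So the image is exactly $C$.

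By \eqref{e:ind}, $\pi\mapsto\ind(X,\pi X)$ is a homomorphism on $\{\pi\mid\pi X=_IX\}$. By Lemma~\ref{l:index} its kernel is $H_I(X)$. To see that its values lie in $K$, apply Lemma~\ref{l:three}(a) to $X$ and $\pi X$. We have $\ind(X,Y_1)=0$, while $\ind(Y_1,\pi X)$ is a difference of two generators of $K$.

For surjectivity we show, for any concept $D$, that
\begin{equation}\label{e:realize}
\text{each element of $K(D)$ is $\ind(X,\pi X)$ for some $\pi$ supported in $D$.}
\end{equation}
It suffices to treat a generator $[U]$. Since $U\ll D-X$, there is a copy $U'\subseteq D-X$ of $U$ with $(D-X)-U'\approx D-X$. Since $U\ll D\cap X$, also $(D\cap X)\cup U'\approx D\cap X$. So some permutation supported in $D$ takes $X$ to $X\cup U'$, as required. From now on we identify $K$ with the kernel of $\delta$.

If no set is Dedekind infinite, then $K=0$. Otherwise suppose $n([U]-[V])=0$ with $n\geq1$, so that $(n\times U)\sqcup S\approx(n\times V)\sqcup S$ for some $I$-small $S$. Add $n-1$ further copies of $S$ to each side and apply Proposition~\ref{p:arith}(e). We obtain $U\sqcup S\approx V\sqcup S$, so $[U]=[V]$. Thus $K$ is torsion-free.

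(2) Let $[U]$ be a generator of $K$. By Proposition~\ref{p:arith}(b) and (c), $U$ can be partitioned into pieces $U_{ij}$, for $0\leq i,j\leq r$, absorbed by both $D_i\cap X$ and $D_j-X$. If $i\neq j$, then $\omega U_{ij}$ injects into the central concept $D_i$ and into its complement. So it is $I$-small, and as it absorbs $U_{ij}$, we have $[U_{ij}]=0$. Hence $K=K(D_0)+\dots+K(D_r)$.

For $i\geq1$ let $\tau_i$ exchange $D_i\cap X$ with $D_i-X$. These are commuting involutions, and their images under $\delta$ are independent. If $\pi$ is supported in $D_j$ with $j\neq i$, then $\tau_i$ commutes with $\pi$. If $\pi$ is supported in $D_i$ and $\pi X=_IX$, then by \eqref{e:ind},
\[
\ind(X,\tau_i\pi\tau_iX)=\ind(\tau_iX,\pi\tau_iX)=\ind(X\sd D_i,\pi X\sd D_i)=-\ind(X,\pi X).
\]
By \eqref{e:realize}, conjugation by $\tau_i$ thus negates $K(D_i)$ and fixes the other $K(D_j)$ pointwise. Suppose $k_0+\dots+k_r=0$ with $k_j\in K(D_j)$. Conjugating by $\tau_i$ and subtracting gives $2k_i=0$. So $k_i=0$ for all $i\geq1$, and then $k_0=0$. The sum is therefore direct, and $K$ and the $\tau_i$ generate the displayed product.

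It remains to capture finitely many given elements. Let $D$ be central and bisected by $f:D\cap X\to D-X$. For central $F\subseteq D$ put
\[
F^*=(F\cap X)\cup f(F\cap X).
\]
This concept is bisected. Since $\iota(f)F=_IF$, we have $f(F\cap X)=_IF-X$, and so $F^*=_IF$. Thus $C$ is closed downward among the central concepts modulo $I$. Being closed under $\sd$, it is also closed under unions. Given finitely many elements of $C$, represent their union by a bisected $D$. Partition $D$ into finitely many central concepts $F$ so that each given element is, modulo $I$, a union of pieces. The concepts $F^*$ are pairwise disjoint, and those outside $I$ serve as $D_1,\dots,D_r$.

(3) By (2), a finitely generated subgroup embeds in $A_0\times\Dih(A_1)\times\dots\times\Dih(A_r)$ for some finitely generated subgroups $A_i$ of $K$. By (1) these are free abelian. Both $\mathbb Z^m$ and $\Dih(\mathbb Z^m)$ embed in $\Dinf^{m+1}$.
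\end{proof}

\section{The classification for well-behaved cardinalities}\label{sec:well}

We first recover the earlier theorem, in a form that needs no assumptions.

\begin{cor}\label{c:tri}
In any structure, let $E$ be invariant and non-trivial on $\slice{X}$.
\begin{enumerate}
\item[(a)] Neither $X$ nor $M-X$ belongs to the level of $E$ at $X$.
\item[(b)] If $Y\boxminus X$ and $E(Y,Z)$, then $|X|\ntrianglelefteq|Y\sd Z|$ or $|X|\ntrianglelefteq|M-(Y\sd Z)|$.
\item[(c)] If $E$ is $L_0$-definable and $X$ is finite, then $[X]_E\subseteq\{X,M-X\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $I$ be the level at $X$. If $X$ or $M-X$ were in $I$, Corollary~\ref{c:three} with $W=M$ would give $[X]_I=\slice{X}$, and $E$ would be trivial there. This proves (a). For (b) we may take $Y=X$. If both alternatives fail, then $X$ is a union of finitely many concepts, each injecting into both $X\sd Z$ and its complement. Theorem~\ref{t:sandwich} then gives $X\in I$, contrary to (a). In (c), $I$ is definable. If it had a non-empty member, it would by induction contain every finite concept, including $X$. So $I=\{\emptyset\}$, and the only $I$-central concepts are $\emptyset$ and $M$.
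\end{proof}

Under {\tt CC}, $|X|\ntrianglelefteq|A|$ is equivalent to $|A|\vartriangleleft|X|$. So Ebels-Duggan's trichotomy needs {\tt CC} alone. His clause on Dedekind finite concepts needs {\tt CWF} alone. For a least infinite concept injects into the result of deleting one of its elements, so {\tt CWF} makes every infinite concept Dedekind infinite.

With three of the four assumptions we can list every class. Congruence modulo $0$ means equality.

\begin{thm}\label{t:list}
Assume {\tt CC}, {\tt ISM} and {\tt CWF}. Let $E$ be an $L_0$-definable equivalence relation and $X$ a concept. Then either $[X]_E$ is a union of slices, or it is $c$ or $c\cup c'$ for one of the following pairs.
\begin{enumerate}
\item[(i)] $c=\{X\}$ and $c'=\{M-X\}$.
\item[(ii)] $X$ and $M-X$ are infinite, and for some integers $n\geq0$ and $k$ of $\mathcal M$,
\begin{align*}
c&=\{Z\mid X\sd Z\text{ is finite},\ |Z-X|-|X-Z|\equiv0\bmod n\},\\
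c'&=\{Z\mid M-(X\sd Z)\text{ is finite},\ |X\cap Z|-|M-(X\cup Z)|\equiv k\bmod n\}.
\end{align*}
\item[(iii)] For some uncountable $J$ that injects into both $X$ and $M-X$,
\[
c=\{Z\mid|X\sd Z|<|J|\},\qquad c'=\{Z\mid|M-(X\sd Z)|<|J|\}.
\]
\end{enumerate}
Conversely, each collection listed is a class of an invariant equivalence relation.
\end{thm}

\begin{proof}
If $E$ is trivial on $\slice{X}$, then by \eqref{e:H} every permutation preserves $[X]_E$, which is thus a union of slices. Otherwise the level $I$ at $X$ contains neither $X$ nor $M-X$. By {\tt CC}, the $I$-central concepts are the members of $I$ and their complements. So $[X]^I$ has two halves, $\{Z\mid Z=_IX\}$ and $\{Z\mid Z=_IM-X\}$. If $I=\{\emptyset\}$, we have (i).

Suppose $I\neq\{\emptyset\}$. Being definable, $I$ contains all finite concepts. By {\tt CC} and {\tt ISM}, each concept outside $I$ absorbs each member of $I$. If $Z=_IX$, then $X\cap Z\notin I$, and so $X\approx X\cap Z\approx Z$. The same holds for the complements. Hence the first half lies in a single slice, and likewise the second. By {\tt CWF} there is a $J$ of least size outside $I$, and $I=\{S\mid|S|<|J|\}$.

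If $J$ is uncountable, then $I$ has an infinite member. So by {\tt ISM} each member of $I$ is absorbed by a member of $I$, and $K_I=0$. By Lemma~\ref{l:index} the halves are $[X]_I$ and $[M-X]_I$, and Theorem~\ref{t:sandwich} gives (iii).

If $J$ is countable, then $I$ consists of the finite concepts, and $K=K_I$ is the group of integers of $\mathcal M$. By Lemma~\ref{l:index}, the classes $[Z]_I$ in the first half are labelled by $\ind(X,Z)$, and those in the second by
\[
\ind(M-X,Z)=|X\cap Z|-|M-(X\cup Z)|.
\]
By \eqref{e:ind}, an element $m\in K$ adds $m$ to labels in the first half and subtracts $m$ in the second. Elements of $\Gamma_I(X)$ outside $K$ interchange the halves. Take $\Lambda$ as in the proof of Theorem~\ref{t:main}(2). Then $[X]_E$ meets each half in a single orbit of $\Lambda\cap K$, or not at all. The group $\Lambda\cap K$ consists of the labels of the members of $[X]_E$ in the first half, so it is definable. It is therefore the group of multiples of some $n\geq0$. This gives (ii).

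For the converse, read ``$Z\in c$'' and ``$Z\in c\cup c'$'' as relations between $X$ and $Z$, on the concepts satisfying the stated size condition. They are clearly invariant. In (i) and (iii) they are congruences modulo subgroups of the concepts under $\sd$. In (ii) they are equivalence relations by \eqref{e:ind}, with $D=M$ in the last identity. Extend them by the identity relation elsewhere. The case of a union of slices is obvious.
\end{proof}

Thus the slices on which $E$ is trivial may be merged in any way at all, while any other slice can be linked only to the slice of its complements.

The paper \cite{ED} ends by asking whether the implications defining ``separative'' and ``complementative'' can always be reversed. Theorem~\ref{t:list} shows that they cannot, and identifies every failure. Moreover they cannot be repaired by lowering the threshold. In the countable standard model all the relations in (ii) are $L_0$-definable, and for $n\neq1$ no threshold describes them.\footnote{When $k\not\equiv0\bmod n$, no concept is equivalent to its complement under (ii). So the remark following Definition~4 of \cite{ED} also needs an exception. Our numbering of \cite{ED} follows the arXiv version.}

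\section{Ill-behaved cardinalities}\label{sec:ill}

We now show that the general theorem cannot be simplified in the ways that Theorem~\ref{t:list} might suggest. Our structures are built by the Fraenkel--Mostowski method; see \cite[Chapter~4]{Jech}.

Let $\Sigma$ be a non-empty set of the metatheory, and $\mathcal R$ a non-empty, upward directed family of equivalence relations on $\Sigma$. Put $M=\Sigma\times\mathbb N$. Let $\mathcal G$ be the group of maps $(p,a)\mapsto(p,g_p(a))$, where the $g_p$ are permutations of $\mathbb N$ supported in a common finite set. For $R\in\mathcal R$ and finite $F\subseteq\mathbb N$, let $\mathcal G(R,F)$ be the subgroup in which every $g_p$ fixes $F$ pointwise and $g_p=g_q$ whenever $pRq$. Let the relations of $\mathcal M(\Sigma,\mathcal R)$ be those preserved by some $\mathcal G(R,F)$.

Each $g\in\mathcal G$ commutes with $\mathcal G(R,F)$ when $F$ is large enough, so $g$ is an automorphism of $\mathcal M(\Sigma,\mathcal R)$. Any finitely many parameters are fixed by a single $\mathcal G(R,F)$, which then preserves every relation definable from them. So comprehension holds.

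\begin{lem}\label{l:hat}
In $\mathcal M(\Sigma,\mathcal R)$, each concept $Y$ agrees, outside some $\Sigma\times F$ with $F$ finite, with $\hat Y\times\mathbb N$ for a unique $\hat Y\subseteq\Sigma$. Each injection $f:Y\to Z$ likewise agrees with $(p,a)\mapsto(\hat f(p),a)$, for an injection $\hat f:\hat Y\to\hat Z$ whose graph is included in some $R\in\mathcal R$. Conversely, for every subset of $\Sigma$ and every such injection, these formulas define a concept and an injection of the structure.
\end{lem}

\begin{proof}
Let $\mathcal G(R,F)$ preserve $Y$, $Z$ and $f$. For $a,a'\notin F$, transposing $a$ with $a'$ over all of $\Sigma$, or over a single $R$-class, gives a member of this group. The first kind of transposition yields $\hat Y$. Now let $a\notin F$ and $f(p,a)=(q,b)$, and pick $a'\notin F\cup\{a,b\}$. Transpose $a$ and $a'$ over the $R$-class of $p$. Unless $b=a$ and $pRq$, this shows that $f(p,a')=(q,b)$, contrary to injectivity. So $b=a$ and $pRq$, and transposing over $\Sigma$ shows that $q$ does not depend on $a$. The converse is immediate.
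\end{proof}

\begin{prop}\label{p:fail}
There is a structure with an $L_0$-definable equivalence relation that, on some slice, is neither trivial, separative, nor complementative.
\end{prop}

\begin{proof}
Let $\Sigma=\{0,1,2,3,4\}$, and let $\mathcal R=\{R\}$, where $R$ has classes $\{0,1,2,3\}$ and $\{4\}$. The definable ideal $\Fin$ of finite concepts consists of the $Y$ with $\hat Y=\emptyset$, since the transpositions above prevent any other concept from being linearly ordered. By Lemma~\ref{l:hat}, $D$ is $\Fin$-central just if $\hat D$ is a union of $R$-classes. Let $E(Y,Z)$ say that $Y\sd Z$ is $\Fin$-central, and let $X=\{0,1\}\times\mathbb N$.

The slice of $X$ contains $\{0,2\}\times\mathbb N$, which is not equivalent to $X$. It also contains $Z=\{2,3\}\times\mathbb N$, which is. Now $|X\sd Z|\vartriangleleft|X|$ fails because $X\subseteq X\sd Z$. And $|M-(X\sd Z)|\vartriangleleft|X|$ fails because only finite parts of $\{4\}\times\mathbb N$ inject into $X$.
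\end{proof}

For the other two examples take $\Sigma=T\times\mathbb Z$, and call the sets $\{t\}\times\mathbb Z$ \emph{rows}. In both, every $R\in\mathcal R$ relates only points of the same row, and every row is a class of some $R\in\mathcal R$. Put
\[
X=\{(t,j)\mid j<0\}\times\mathbb N,\qquad I=\{Y\mid\hat Y\text{ is finite}\}.
\]
By Lemma~\ref{l:hat}, $I$ is an ideal, and $D$ is $I$-central just if no $R\in\mathcal R$ includes an infinite partial injection from $\hat D$ to $\Sigma-\hat D$. In particular, if $D$ is central, then $\hat D$ is finite or cofinite in each row.

Let $\Delta$ be the group $\Gamma_{\Fin}(\{j\mid j<0\})$ of the standard model with domain $\mathbb Z$. By Theorem~\ref{t:group}, $\Delta\cong\Dinf$. Restricting $\hat\pi$ to row $t$ induces a homomorphism $\varphi_t:\Gamma_I(X)\to\Delta$.

\begin{prop}\label{p:dihedral}
For every $n\geq1$ there are a structure, a concept $X$ and an ideal $I\subseteq T_X$ with $\Gamma_I(X)\cong\Dinf^n$. Hence the finitely generated groups that occur as $\Lambda$ in Theorem~\ref{t:main}(1) are, up to isomorphism, exactly the subgroups of the groups $\Dinf^n$.
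\end{prop}

\begin{proof}
Let $T$ have $n$ elements, and let $\mathcal R$ contain just the relation of lying in the same row. Then $M$ itself is spare, so $I\subseteq T_X$. Here $D$ is central just if $\hat D$ is finite or cofinite in each row, and every row-preserving permutation of $\Sigma$ lifts to $G$. So $(\varphi_t)_{t\in T}$ maps $\Gamma_I(X)$ onto $\Delta^n$.

Suppose $\pi$ represents an element of the kernel. Then some row-preserving permutation of $\Sigma$ with finite support takes $\hat\pi\hat X$ to $\hat X$. Its lift belongs to $G_I$, so after composing with it we may assume that $\hat\pi\hat X=\hat X$. For large finite $F$, $\pi$ then preserves $\Sigma\times F$, and $\pi X$ agrees with $X$ outside $\Sigma\times F$. The restriction of $\pi$ to $\Sigma\times F$, extended by the identity, belongs to $G_I$ and takes $X$ to $\pi X$. So $\pi\in H_I(X)$, and the kernel is trivial.

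The last assertion follows from Theorem~\ref{t:group}(3), since every subgroup of $\Dinf^n$ is finitely generated.
\end{proof}

Theorem~\ref{t:group}(2) presents $\Gamma_I(X)$ as a directed union of semidirect products. It cannot be improved to say that $\Gamma_I(X)=K\rtimes C$.

\begin{prop}\label{p:nonsplit}
There are a structure, a concept $X$ and an ideal $I$ for which $\delta:\Gamma_I(X)\to C$ has no homomorphic section.
\end{prop}

\begin{proof}
There are injections $s_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $s_\alpha$ and $s_\beta\upharpoonright\alpha$ differ at only finitely many arguments whenever $\alpha<\beta$ \cite[proof of Theorem~II.5.9]{Kunen}. Let $T=\omega_1$ and
\[
\Sigma_\alpha=\{(t,j)\mid t<\alpha,\text{ and }j<0\text{ or }j\geq s_\alpha(t)\}.
\]
For finite $W\subseteq\omega_1$, let $R_{\alpha,W}$ relate two distinct points just if they lie in the same row $t$, and either $t\in W$ or both lie in $\Sigma_\alpha$. Let $\mathcal R$ consist of these relations. It is directed by the choice of the $s_\alpha$. For the same reason, if $\beta\geq\alpha$, then only finitely many points outside $\Sigma_\alpha$ are $R_{\beta,W}$-related to points inside it. So $D_\alpha=\Sigma_\alpha\times\mathbb N$ is central. So is $M_t=\{t\}\times\mathbb Z\times\mathbb N$, and by Lemma~\ref{l:hat} both are bisected.

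Call the elements of order two in $\Delta$ \emph{reflections}. By Lemmata~\ref{l:free} and~\ref{l:index}, they correspond one-to-one to the integers: the reflection with \emph{label} $m$ takes the class of $\{j\mid j<0\}$ to that of $\{j\mid j\geq m\}$. If $\tau_\alpha$ exchanges $D_\alpha\cap X$ with $D_\alpha-X$, then $\varphi_t(\tau_\alpha)$ has label $s_\alpha(t)$ for every $t<\alpha$.

Suppose that $\theta$ is a homomorphic section of $\delta$. Then $\varphi_t(\theta(M_t))$ is a reflection; let $h(t)$ be its label. We have $\theta(D_\alpha)\in K\tau_\alpha$, and each element of $K$ lies in the kernel of all but finitely many $\varphi_t$. So for all but finitely many $t<\alpha$, $\varphi_t(\theta(D_\alpha))$ is the reflection with label $s_\alpha(t)$. It commutes with $\varphi_t(\theta(M_t))$, because $C$ is abelian. Distinct reflections in $\Dinf$ do not commute. Hence, for every $\alpha$, the function $h\upharpoonright\alpha$ differs only finitely from the injection $s_\alpha$. But $h:\omega_1\to\mathbb Z$ is constant on an infinite subset of some $\alpha<\omega_1$, a contradiction.
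\end{proof}

\section{Bad companions without comparability}\label{sec:bad}

A principal application in \cite[\S6]{ED} is that, in an infinite universe with well-behaved cardinalities, $A_E$ fails whenever $E$ is non-trivial on the concepts that divide the universe evenly. The coding used there, combined with Corollary~\ref{c:tri}, shows that a pairing function is the only assumption needed.

\begin{cor}
Suppose that $M\times M\preceq M$, that $E$ is invariant, and that $A_E[\partial]$ holds, with comprehension for formulas containing $\partial$. If $X\approx M-X$, then $E$ is trivial on $\slice{X}$.
\end{cor}

\begin{proof}
We have $2\times X\approx M\approx2\times M$, so $X\approx M$ by Proposition~\ref{p:arith}(e). Identify $M$ with $3\times M\times M$, and for each concept $U$ put
\[
Y_U=(\{0\}\times U\times M)\cup(\{1\}\times M\times M).
\]
Then $Y_U\boxminus X$. If $U\neq V$, then $M$ injects into both $Y_U\sd Y_V$ and its complement. Were $E$ non-trivial on $\slice{X}$, Corollary~\ref{c:tri}(b) would make $U\mapsto\partial Y_U$ injective, and Russell's paradox would follow.
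\end{proof}

The pairing function cannot simply be dropped. Take $\mathcal M(\Sigma,\mathcal R)$ with $\Sigma=\{0,1\}$ forming a single class. The relation of differing finitely has just four classes, so an abstraction operator for it is definable from parameters. Yet it distinguishes $\{0\}\times\mathbb N$ from its equinumerous complement.

\section{Conclusion}

The permutation invariant equivalence relations on concepts can be classified without any assumption about cardinalities. Such assumptions serve to shorten the answer. They determine which ideals exist, and they cut the groups $\Gamma_I(X)$ down until only the list of Theorem~\ref{t:list} remains.

The restriction to concepts is essential to a result of this kind. In the countable standard model, an ordering of the universe of type $\omega$ is fixed by no permutation but the identity. So the invariant equivalence relations on such orderings correspond to all the subgroups of the infinite symmetric group.

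We have classified the relations, but we have not determined which of their abstraction principles can hold in a given structure. That depends on whether the classes of $E$ can be injected into the objects, and Section~\ref{sec:bad} shows that the answer is sensitive to the structure. Is there a criterion for this, in terms of the ideal $I$, that holds in pure second-order logic?

\section{Appendix: The proof of Proposition~\ref{p:arith}}

\begin{proof}
Parts (a) and (c) are trivial if no set is Dedekind infinite, so in proving them we assume that $\omega$ exists.

(a) If $h:A\sqcup U\to A$ is a bijection, then $(k,u)\mapsto h^{k+1}(u)$ injects $\omega U$ into $A$. Shifting the first coordinate shows that $U\ll\omega U$ for every $U$.

(b) If $U\ll A\preceq A'$, then $A'\approx A\sqcup B$ for some $B$, so $U\ll A'$. If also $U'\preceq U$, then $A'\preceq A'\sqcup U'\preceq A'$, and the Schr\"oder--Bernstein theorem applies. For the second assertion, absorb $U$ and then $V$.

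(c) By (a) there is an injection $g:\omega U\to A\sqcup B$. Let $U_1$ consist of the $u$ such that $g(k,u)\in A$ for unboundedly many $k$, and put $U_2=U-U_1$. Enumerating those $k$ in increasing order gives $\omega U_1\preceq A$. Similarly $\omega U_2\preceq B$. Now use $U_i\ll\omega U_i$ and (b).

(d) Take $A,B,C$ disjoint, and let $h:A\cup B\to A\cup C$ be a bijection. View $h$ as a directed graph. Every point has at most one successor and at most one predecessor. The points of $B$ are those with no predecessor, and the points of $C$ are those with no successor. Reachability is definable as the reflexive ancestral of $h$. Let $B_0$ consist of the points of $B$ from which a point of $C$ is reachable, and let $C_0$ consist of the points so reached. Reachability is a bijection between $B_0$ and $C_0$.

Let $W$ be the set of points reachable from $B-B_0$. Then $W-A=B-B_0$, and $h$ maps $W$ bijectively onto $W\cap A$. Extending by the identity on $A-W$ shows that $B-B_0\ll A$. The same argument for $h^{-1}$ gives $C-C_0\ll A$.

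(e) We give the argument of Doyle and Qiu \cite[\S1]{DQ}. By the Schr\"oder--Bernstein theorem and induction in the metatheory, it suffices to turn an injection $f:(n+1)\times A\to(n+1)\times B$, with $n\geq1$, into an injection from $n\times A$ to $n\times B$. Index the copies by $0,\dots,n$, and call the values $(0,b)$ \emph{marked}. A \emph{round} modifies $f$ in two steps.
\begin{enumerate}
\item For each $a$ such that $f(0,a)$ is unmarked but some $f(i,a)$ is marked, interchange the values at $(0,a)$ and at $(i,a)$, for the least such $i$.
\item For each $(i,a)$ with $i>0$ and $f(i,a)$ marked, we now have $f(0,a)=(0,b)$ for some $b$. Pair $f(i,a)$ with the unmarked element $(i,b)$. These pairs are disjoint, because $f$ is injective. Compose $f$ with the permutation that interchanges the members of every pair.
\end{enumerate}
A round is a definable operation that preserves injectivity. By induction, for each $k\in\omega$ there is a unique relation coding the first $k$ rounds, and comprehension collects these into one relation.

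A marked value at $(0,a)$ never changes again, so step~1 acts at most once on each $a$. Let $i>0$. Once step~2 replaces a marked value at $(i,a)$ by $(i,b)$, that value is permanent, since only $(i,a)$ could call for $(i,b)$. Any other change at $(i,a)$ puts a marked value there, and the next round removes it by a change of one of those two kinds. So the value at $(i,a)$ is eventually constant and unmarked. The eventual values define an injection from $\{1,\dots,n\}\times A$ to $\{1,\dots,n\}\times B$.
\end{proof}

\end{document}
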